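\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb{R}}}
\def\F{{\mathcal{F}}}
\def\LL{{\mathcal{L}}}
\def\J{{\mathcal{J}}}
\def\eps{{\varepsilon}}
\def\ol#1{{\overline{#1}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}
\title[Lightcone curvatures of closed spacelike submanifolds]{Flexibility and rigidity of the lightcone curvatures of closed spacelike submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We first show that, in any spacetime of dimension at least five, a closed spacelike submanifold of codimension two can be uniformly approximated, together with a null normal field, by immersions with any prescribed null expansion. In particular, marginally outer trapped immersions are dense, even in Minkowski space. In dimension four the sign of the null expansion can be prescribed, provided that its zero set has empty interior. We then extend Penrose's singularity theorem to outer trapped submanifolds which need not be achronal or embedded, under a hypothesis on their Legendrian isotopy class.
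\end{abstract}
\maketitle

\section*{Introduction}
A spacetime is a connected time-oriented Lorentzian manifold $N$. We write its dimension as $n+2$, with $n\geq 2$; the flat model is the Minkowski space $\R^{n+1,1}$. If $f:M\rightarrow N$ is a spacelike immersion of an $n$-manifold, each normal plane contains two null lines. A future-directed null normal field $\ell$ defines the symmetric form
$$\chi(X,Y)=\langle \ol D_X\ell,df(Y)\rangle,$$
where $\ol D$ is the covariant derivative of $N$. Its eigenvalues $\kappa_1\leq\dots\leq\kappa_n$ are, up to sign, the \emph{lightcone principal curvatures} of \cite{IR} and \cite{BS}, and their sum $\theta$ is the \emph{null expansion}. As in \cite{Se}, we call $(f,\ell)$ \emph{outer trapped} if $\theta<0$ and \emph{marginally outer trapped} (a MOTS) if $\theta=0$, without assuming that $f(M)$ bounds anything. The mean curvature vector of a MOTS is null or zero at each point.

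A basic problem is to find the restrictions that compactness of $M$ imposes on these curvatures. In $\R^{3,1}$ their product obeys a Gauss--Bonnet formula \cite{IR}, and they must coincide somewhere if the Euler number is not zero \cite{BS}. The known restrictions on their sum come from general relativity. If $M$ bounds a compact domain in a non-compact Cauchy hypersurface, $\ell$ points outward and the null energy condition holds, then $\theta<0$ forces null incompleteness (\cite{Pe}, \cite[Theorem 7.1]{AMMS}). Likewise, a Cauchy hypersurface of Minkowski space contains no bounding MOTS (see \cite{CM}). The general existence theorems for MOTS work inside a given spacelike hypersurface and require barriers \cite{AEM}. Mars and Senovilla \cite{MS} asked whether a strictly static spacetime, and already Minkowski space, can contain a closed submanifold whose mean curvature vector is everywhere causal, and in particular everywhere null (zero being allowed); see also \cite{Se}.

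In the first section of this article we follow the lightcone curvatures along the normal light rays. In the second section we show that the restriction of $\chi$ to the leaves of a foliation of codimension one can be changed almost at will (Proposition \ref{prop leaves}).

We deduce our main result in the third section (Theorem \ref{main theorem}): \emph{if $n\geq 3$, then in any spacetime, every closed $(f,\ell)$ can be deformed, by an arbitrarily $C^0$-small deformation, to an immersion whose null expansion is any given function.} Thus all spheres of dimension at least three, and all closed orientable 3-manifolds, immerse as MOTS in Minkowski space (Corollary \ref{cor topology}). For surfaces the same theorem holds up to a positive constant factor, if the function does not vanish on an open set, and this condition is necessary. For instance the round sphere of $\R^{3,1}$, with its outward null normal, is a uniform limit of outer trapped spheres. The theorem gives immersions, and we do not know whether they can be made embeddings. We do construct closed embedded MOTS in every open subset of every spacetime of dimension at least five (Theorem \ref{theorem embedded}), which answers the question of Mars and Senovilla in these dimensions.

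The last section explains why this flexibility is compatible with Penrose's theorem. We prove that \emph{the latter holds for every outer trapped immersion that can be deformed to a bounding one in such a way that two distinct points never emit the same light ray} (Theorem \ref{theorem Penrose}).

\section{The lightcone curvatures along the normal rays}\label{section rays}
In this section we reduce the equation $\theta=h$ to an open condition on $\kappa_1$ and $\kappa_n$. All objects are smooth, and $M$ is a closed $n$-manifold. We fix a future-directed timelike field $T$ on $N$ (a constant one in Minkowski space) and set
$$\LL=\{\ell\in TN:\ \langle\ell,\ell\rangle=0,\ \langle\ell,T\rangle=-1\}.$$
Distances and norms refer to fixed complete Riemannian metrics on $\LL$ and on $M$.

\begin{definition}
A \emph{framed immersion} is a map $F=(f,\ell):M\rightarrow\LL$ such that $f:M\rightarrow N$ is a spacelike immersion and $\ell$ is normal to $f$. We denote by $g$ the induced metric. An \emph{$\eps$-deformation} of $F$ is the end point of a smooth path of framed immersions which starts at $F$ and stays at uniform distance less than $\eps$ from $F$.
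\end{definition}

\subsection{Focal values}
Let $F$ be a framed immersion and let $\gamma_x(v)=\exp(v\ell(x))$ be the \emph{ray} of $x\in M$. Differentiating with respect to $x$ in a direction $X$ gives a Jacobi field $J_X$ orthogonal to $\gamma_x'$. Taking its class in the \emph{screen} $\gamma_x'^{\perp}/\R\gamma_x'$, a euclidean space of dimension $n$, we get a linear map $\J(v)$ from $T_xM$ to the screen. The value $v$ is \emph{focal} if $\J(v)$ is singular, and its multiplicity is $\dim\ker\J(v)$.

In a parallel orthonormal frame, $\J''+R\J=0$, where $R$ is the symmetric curvature operator. We recall two consequences of the Morse index theorem for this equation. The focal values are isolated, and if $v>0$ is not focal, the number of focal values in $(0,v)$, counted with multiplicity, is stable under small smooth variations of $v$, $x$ and $F$. Away from the focal values, $A=\J'\J^{-1}$ is symmetric and
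\begin{equation}\label{Riccati}
A'+A^2+R=0.
\end{equation}

Set $e=-\langle\gamma_x',T\rangle>0$. If $v:M\rightarrow\R$ is a function such that $v(x)$ is never focal, then
$$F^v(x)=\big(\gamma_x(v(x)),\ \gamma_x'(v(x))/e\big)$$
is a framed immersion, whose lightcone principal curvatures are the eigenvalues of $A/e$. Indeed the derivatives of $\gamma_x(v(x))$ and of $\gamma_x'(v(x))$ in the direction $X$ are
\begin{equation}\label{derivatives}
J_X+dv(X)\gamma_x'\quad\mbox{and}\quad J_X'.
\end{equation}
Thus no derivative of $v$ appears in the new metric or in the new form $\chi$.

\subsection{Sliding along the rays}
\begin{lemma}\label{lemma sliding}
Let $\mathcal K\subset\LL$ be compact and $\eps>0$. There is $\Lambda>0$ with the following property. Let $F$ be a framed immersion with values in $\mathcal K$ and $h$ a function such that, at each point of $M$,
\begin{equation}\label{condition sliding}
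(\kappa_1<-\Lambda\ \mbox{ or }\ h>\theta)\quad\mbox{and}\quad(\kappa_n>\Lambda\ \mbox{ or }\ h<\theta).
\end{equation}
Then $F$ has an $\eps$-deformation with null expansion $h$.
\end{lemma}
\begin{proof}
Choose $\delta>0$ such that the geodesics issued from $\mathcal K$ are defined for $|v|\leq\delta$, with $\gamma'/e$ at distance less than $\eps$ from $\gamma'(0)$. Let $C$ bound $|R|$, $|\tr R|$ and $|e'/e|$ on these segments. Take $\Lambda>2/\delta$ such that $a^2>2C+C\sqrt n\,a$ for all $a\geq\Lambda$.

Suppose that $\kappa_1(x)<-\Lambda$. The least eigenvalue $k$ of $A$ is locally Lipschitz, and (\ref{Riccati}) gives $k'\leq -k^2+C\leq -k^2/2$ almost everywhere, as long as $k\leq-\Lambda$. Hence there is a first positive focal value $v_+\leq 2/\Lambda$, and $|A|>\Lambda$ on $[0,v_+)$. On this interval
$$e\,(\tr A/e)'=-|A|^2-\tr R-(e'/e)\tr A<0.$$
Moreover $\tr A=(\log|\det\J|)'$ is not bounded below. Therefore $\tr A/e$ decreases from $\theta(x)$ to $-\infty$. In the same way, if $\kappa_n(x)>\Lambda$, there is a focal value $v_-\in[-2/\Lambda,0)$ such that $\tr A/e$ decreases from $+\infty$ to $\theta(x)$ on $(v_-,0]$.

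By (\ref{condition sliding}), $M$ is covered by the open sets
$$\{\kappa_1<-\Lambda,\ \kappa_n>\Lambda\},\qquad\{\kappa_1<-\Lambda,\ h<\theta\},\qquad\{\kappa_n>\Lambda,\ h>\theta\}.$$
On these sets the equation $\tr A/e=h(x)$ has a unique solution $v(x)$ in $(v_-,v_+)$, $(0,v_+)$ and $(v_-,0)$ respectively. These solutions agree on the overlaps, and are smooth by the implicit function theorem. The path $F^{\sigma v}$, $0\leq\sigma\leq1$, gives the deformation.
\end{proof}

\begin{remark}
Solving $\theta=0$ between two focal values is the idea behind the local representation formulas of Anciaux and Godoy \cite{AG}. The difficulty is global: we need $\chi$ to be indefinite at \emph{every} point of a closed manifold.
\end{remark}

\section{Prescribing $\chi$ along a foliation}
In this section we prove the following approximation result.

\begin{proposition}\label{prop leaves}
Let $F$ be a framed immersion, $\F$ a foliation of codimension one of an open set $U\subset M$, and $B$ a symmetric bilinear form on $T\F$ with compact support in $U$. For every $\eps>0$ there is an $\eps$-deformation $\tilde F$ of $F$, equal to $F$ outside a compact subset of $U$, such that
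$$|\tilde g-g|<\eps\quad\mbox{and}\quad|\tilde\chi-\chi-B|<\eps\qquad\mbox{on }T\F.$$
\end{proposition}

The construction belongs to the corrugation methods of Nash, Kuiper and Gromov \cite{Gr}. Its first step wiggles the leaves, as in holonomic approximation \cite{EM}. The second is a version with parameters of the approximation of a curve by Legendrian zigzags \cite{Ge}. It produces a wave front with singularities, and the third step removes them by moving along the light rays.

\subsection{A local model}\label{section model}
Let $\nu_0$ be the unit vector along the normal component of $T$, and $\nu$ the unit spacelike normal such that $\ell$ is a positive multiple of $\nu+\nu_0$. The map
$$(y,u,w)\mapsto\exp_{f(y)}(u\nu+w\nu_0)$$
is a local diffeomorphism near $M\times\{0\}$. We pull back the metric and $T$ by it, and take local coordinates $y\in\R^n$ on $M$. The hypersurface $\Sigma=\{w=0\}$ is spacelike for small $u$.

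For $z=(y,u,P)$ with $P\in\R^n$, let $L(z)\in\LL$ be the unique vector at $(y,u,0)$ such that
$$\langle L(z),\cdot\rangle|_{T\Sigma}=c(z)\,(du-P\cdot dy)\quad\mbox{for some }c(z)>0.$$
Then $L(y,0,0)=F(y)$. A tangent vector $Z=(Y,\dot u,\dot P)$ at $z$ is \emph{horizontal} if $\dot u=P\cdot Y$, that is, if its projection $X=(Y,\dot u,0)$ is orthogonal to $L(z)$. If $Z$ and $\hat Z$ are horizontal, the term containing the derivative of $c$ drops out, and
\begin{equation}\label{formula chi}
\langle\ol D_ZL,\hat X\rangle=-c(z)\,\dot P\cdot\hat Y+E_z(Y,\hat Y).
\end{equation}
Here $E_z(Y,\hat Y)=-\langle L,\Gamma(X,\hat X)\rangle$, with $\Gamma$ the Christoffel symbols. The form $E_z$ depends smoothly on $z$, and $E_{(y,0,0)}=\chi_y$.

The simplest deformations are the graphs. A $C^1$-small function $u$ on $M$ defines an $\eps$-deformation $y\mapsto L(y,u,du)$. By (\ref{formula chi}), at a point where $u$ and $du$ vanish the metric is unchanged and $\chi$ becomes
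\begin{equation}\label{formula graph}
\chi-c\Hess u.
\end{equation}
Using quadratic polynomials cut off at a small scale, we obtain:

\begin{lemma}\label{lemma points}
The form $\chi$ may be given arbitrary values at finitely many points, by an $\eps$-deformation supported in arbitrarily small neighborhoods of these points, without changing $g$ at these points.
\end{lemma}

\subsection{Proof of Proposition \ref{prop leaves}}
Consider coordinates $(x,t)\in V\times(-1,1)$, $V\subset\R^{n-1}$, on a box relatively compact in a chart of $U$, in which the leaves are the sets $\{t=\mathrm{const}\}$. The forms $dx_i^2$ and $(dx_i+dx_j)^2$ span the symmetric forms on $T\F$. By a partition of unity and linear changes of $x$, the form $B$ is a finite sum of terms $b\,dx_1^2$, each compactly supported in such a box. We may add these terms one after the other, so we suppose that $B=b\,dx_1^2$.

We use the model above and look for a map
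$$z(x,t)=\big((x,S),\,u,\,(p,Q)\big),\qquad p=\nabla_xu-Q\nabla_xS,$$
determined by three functions $S,Q,u$ of $(x,t)$. The choice $(S,Q,u)=(t,0,0)$ gives $F$. The vectors $\partial_iz=\partial z/\partial x_i$ are always horizontal, and $\partial_tz$ is horizontal if and only if $u_t=QS_t$. Denoting by $Y_i=(e_i,S_i)$ and $X_i$ the projections of $\partial_iz$, formula (\ref{formula chi}) reads
\begin{equation}\label{formula leaves}
\langle\ol D_{\partial_iz}L,X_j\rangle=-c(z)\,(u_{ij}-QS_{ij})+E_z(Y_i,Y_j).
\end{equation}

\medskip\noindent
\emph{First step: the leaves.} Let $a=b/c(\cdot,0,0)$, and let $\beta_0$ be a function with compact support in the box, equal to $1$ on $\supp a$. For large $k$ we set
\begin{gather*}
S^0=t+k^{-3/2}a\cos kx_1,\qquad Q^0=-2k^{-1/2}\beta_0\cos kx_1,\\
u^0=-\frac{a}{4k^2}\cos 2kx_1.
\end{gather*}
As $k\rightarrow\infty$, the corresponding map $z^0$ tends uniformly to $((x,t),0,0)$, and $S^0$ tends to $t$ in $C^1$. Moreover
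$$u^0_{ij}-Q^0S^0_{ij}=a\,(\cos2kx_1-2\cos^2kx_1)\,\delta_{i1}\delta_{j1}+O(k^{-1})=-a\,\delta_{i1}\delta_{j1}+O(k^{-1}).$$
Hence $L(z^0)$, $\langle X_i,X_j\rangle$ and $\langle\ol D_{\partial_iz^0}L,X_j\rangle$ tend uniformly to $F$, $g_{ij}$ and $\chi_{ij}+B_{ij}$. We fix $k$ so large that the three errors are less than $\eps/2$ and $S^0_t\geq1/2$.

\medskip\noindent
\emph{Second step: the equation $u_t=QS_t$.} The defect $D=u^0_t-Q^0S^0_t$ is supported in $\supp\beta_0$. Let $\beta$ be equal to $1$ on $\supp\beta_0$, with compact support in $V\times(-1,t_0)$ for some $t_0<1$. Let $\omega(t)$ have compact support in $(t_0,1)$ and integral $1$. For large $m$ we set
$$S=S^0-\tfrac83\,m^{-2/3}D\cos^3mt,\qquad \hat Q=Q^0+m^{-1/3}\beta\sin mt,$$
$$I(x)=\int_{-1}^1\hat QS_t\,dt,\qquad Q=\hat Q-I(x)\omega(t),\qquad u=\int_{-1}^tQS_t\,dt.$$
Since $S=t$ on $\supp\omega$, we have $(S,Q,u)=(t,0,0)$ outside a compact subset of the box, independent of $m$. All the derivatives of $z$ are now horizontal.

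In the following estimates, $O(\cdot)$ holds for the function and for each of its derivatives with respect to $x$. We have
\begin{equation}\label{formula St}
S_t=S^0_t+8m^{1/3}D\cos^2mt\,\sin mt+O(m^{-2/3}).
\end{equation}
Since $\beta D=D$ and $8\cos^2mt\,\sin^2mt=1-\cos4mt$, it follows that
\begin{eqnarray*}
\hat QS_t&=&Q^0S^0_t+Q^0(S-S^0)_t+D\,(1-\cos4mt)+O(m^{-1/3})\\
&=&u^0_t+Q^0(S-S^0)_t-D\cos4mt+O(m^{-1/3}).
\end{eqnarray*}
Integrating the second and third terms by parts, we get
$$\int_{-1}^t\hat QS_t\,dt=u^0+O(m^{-1/3}).$$
Thus $I=O(m^{-1/3})$, and
\begin{equation}\label{convergence}
z=z^0+O(m^{-1/3}).
\end{equation}
Finally $p_t=\nabla_x(QS_t)-(Q\nabla_xS)_t=S_t\nabla_xQ-Q_t\nabla_xS$, so that
\begin{equation}\label{formula zt}
\partial_tz=S_tZ_1+Q_tZ_2,
\end{equation}
where $Z_1$ and $Z_2$ are the horizontal vectors
$$Z_1=\big((0,1),\,Q,\,(\nabla_xQ,0)\big),\qquad Z_2=\big((0,0),\,0,\,(-\nabla_xS,1)\big).$$

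\medskip\noindent
\emph{Third step: removing the singularities.} The map $(x,t)\mapsto(x,S,u)$ is singular where $S_t=0$. A horizontal vector $Z$ at $z$ defines a variation of the null geodesic $\gamma(v)=\exp(vL(z))$, hence a Jacobi field orthogonal to $\gamma'$. We denote by $J_Z$ its class in the screen. In a parallel orthonormal frame, we set
$$\Delta_j(v)=\det\big(J_{\partial_1z},\dots,J_{\partial_{n-1}z},J_{Z_j}\big)(v),\qquad j=1,2.$$
The projections of $\partial_1z,\dots,\partial_{n-1}z,Z_1$ are independent and tangent to $\Sigma$, so $\Delta_1(0)\neq0$. Since $J_{Z_2}(0)=0$, we have $\Delta_2(0)=0$. By (\ref{formula chi}),
$$\langle J'_{Z_2}(0),J_{\partial_iz}(0)\rangle=-c\,(-S_i+S_i)=0,\qquad\langle J'_{Z_2}(0),J_{Z_1}(0)\rangle=-c.$$
Thus $J'_{Z_2}(0)$ is a non-zero vector orthogonal to the $J_{\partial_iz}(0)$, and $\Delta_2'(0)\neq0$.

The quotient $\Delta_2/\Delta_1$ is a smooth function of $v$ and of the data $(z,\partial_1z,\dots,\partial_{n-1}z)$. By (\ref{convergence}) these data remain in a compact set as $m\rightarrow\infty$. By the implicit function theorem, for $|r|$ less than a constant independent of $m$, the equation $\Delta_2(v)=r\Delta_1(v)$ has a small solution $v$, smooth in $r$ and in the data, with $|v|\leq C|r|$ and $\Delta_1(v)\neq0$. We choose
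$$r=m^{-1/6}\beta\cos mt,$$
and define $\tilde F(x,t)=(\gamma(v),\gamma'(v)/e)$ with the corresponding value $v=v(x,t)$.

By (\ref{formula zt}), at this value of $v$,
$$\det\big(J_{\partial_1z},\dots,J_{\partial_{n-1}z},J_{\partial_tz}\big)=\Delta_1(v)\,(S_t+rQ_t).$$
Since $Q_t=m^{2/3}\beta\cos mt+O(1)$, formula (\ref{formula St}) gives
\begin{equation}\label{positivity}
S_t+rQ_t\geq\tfrac12+\big(m^{1/2}\beta^2-8m^{1/3}|D|\big)\cos^2mt-Cm^{-1/6}.
\end{equation}
This is positive for large $m$, because $\beta=1$ on $\supp D$. As in (\ref{derivatives}), the derivatives of $\gamma(v)$ with respect to $x$ and $t$ are therefore orthogonal to $\gamma'$ and independent in the screen. So $\tilde F$ is a framed immersion. It equals $F$ outside a compact subset of the box, and on the leaves
$$\tilde g_{ij}=\langle J_{\partial_iz},J_{\partial_jz}\rangle(v),\qquad\tilde\chi_{ij}=\langle J'_{\partial_iz},J_{\partial_jz}\rangle(v)/e.$$
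When $m\rightarrow\infty$, $v$ tends to $0$ uniformly. By (\ref{convergence}), $\tilde F$, $\tilde g_{ij}$ and $\tilde\chi_{ij}$ tend to the three quantities of the first step. This gives the required estimates.

It remains to join $\tilde F$ to $F$. We multiply $S^0-t$, $Q^0$ and $u^0$ by a parameter decreasing from $1$ to $0$, and repeat the last two steps. The $C^0$-estimates and (\ref{positivity}) are uniform in the parameter. At the end $D=0$, so that (\ref{positivity}) remains positive when we multiply $\beta$ by a second parameter decreasing from $1$ to $0$. We then arrive at $F$. \qed

\section{Closed submanifolds with prescribed null expansion}
We now apply the results of the two previous sections.

\subsection{The approximation theorem}
\begin{theorem}\label{main theorem}
Let $F$ be a framed immersion of a closed $n$-manifold $M$ in a spacetime of dimension $n+2$, let $h\in C^\infty(M)$, and let $\eps>0$.

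\smallskip\noindent
1- If $n\geq3$, then $F$ has an $\eps$-deformation with $\theta=h$.

\smallskip\noindent
2- If $n=2$ and $h^{-1}(0)$ has empty interior, then $F$ has an $\eps$-deformation with $\theta=\lambda h$, for some constant $\lambda>0$.

\smallskip\noindent
3- If $F$ is the round sphere of $\R^{3,1}$ with its outward null normal and $h$ vanishes on a non-empty open set, the conclusion of 2 fails for small $\eps$.
\end{theorem}

The factor $\lambda$ may be absorbed in the normalization of $\ell$.

\begin{proof}
Let $\Lambda$ be given by Lemma \ref{lemma sliding} for $\eps/2$ and the closed $\eps$-neighborhood of $F(M)$. The finitely many preliminary deformations below are chosen of total size less than $\eps/2$, and we keep the notation $F,g,\chi$ after each of them. We call a symmetric form a \emph{saddle} if it has an eigenvalue $>\Lambda$ and an eigenvalue $<-\Lambda$ with respect to $g$. This is an open condition, and a form is a saddle as soon as its restriction to a subspace is one. We always apply Proposition \ref{prop leaves} on a relatively compact part of the domain of the foliation. Strict inequalities satisfied by $\chi+B$ on $T\F$ are then inherited by $\tilde\chi$.

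\medskip\noindent
1- By Lemma \ref{lemma sliding} it is enough to make $\chi$ a saddle everywhere.

We first suppose that $n\geq4$. Let $\F$ be the foliation by the level sets of a Morse function, on the complement $U$ of the critical points. By Lemma \ref{lemma points} we may assume that, near the critical points, $\chi$ has two eigenvalues $>\Lambda$ and two eigenvalues $<-\Lambda$. There, its restriction to any hyperplane is a saddle.

The bundle of traceless symmetric forms on $T\F$ has rank $n(n-1)/2-1>n$. By transversality there is a form $C_0$ on $T\F$, equal to $\chi|_{T\F}$ near the critical points, whose traceless part $C_0^\circ$ vanishes nowhere. Adding a positive multiple of $C_0^\circ$ to $C_0$ increases its greatest eigenvalue and decreases its least one. Hence $C=C_0+bC_0^\circ$ is a saddle on all of $U$, for a suitable function $b\geq0$ with compact support in $U$. We apply Proposition \ref{prop leaves} to $B=C-\chi|_{T\F}$.

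We now suppose that $n=3$. Let $\mathfrak o$ be the orientation line bundle of $M$. The bundle $TM\otimes\mathfrak o$ is orientable, and its second Stiefel--Whitney class $w_2(M)+w_1(M)^2$ vanishes by Wu's formula. Since $\dim M=3$ it is trivial, and $TM\simeq\mathfrak o\oplus\mathfrak o\oplus\mathfrak o$. By Thurston's theorem \cite{Th}, every hyperplane field on a closed manifold is homotopic to the tangent field of a smooth foliation. So $M$ has a foliation $\F$ such that $T\F$ is a sum of two line bundles, which we may take orthogonal. Let $C$ have eigenvalues $2\Lambda$ and $-2\Lambda$ on these lines. We apply Proposition \ref{prop leaves} to $B=C-\chi|_{T\F}$.

\medskip\noindent
2- We take a smooth triangulation such that $F$ varies by less than $\eps/4$ on each triangle, and make the next deformations of total size less than $\eps/4$. In the interior of each triangle $\Delta$ we choose a closed disc $D_\Delta$ on which $h$ has a constant sign $\sigma_\Delta=\pm1$.

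We first make $\chi$ a saddle on the $1$-skeleton. By Lemma \ref{lemma points}, we give $\chi$ at each vertex a value which is a saddle and exceeds $\Lambda g$ on the finitely many directions of the edges. Near each open edge we take coordinates $(x,t)$ in which the edge is $\{t=0\}$. Proposition \ref{prop leaves}, applied in disjoint boxes with $B=b\,dx^2$ and $b\geq0$, gives $\chi(\partial_x,\partial_x)>\Lambda g(\partial_x,\partial_x)$ along all the edges, and changes nothing near the vertices. Next we use the graph of $u=b_1(x)t^2\zeta(t/\delta)$, where $b_1\geq0$ has compact support in the open edge, $\zeta$ is a cut-off function equal to $1$ near $0$, and $\delta$ is small. By (\ref{formula graph}) it subtracts $2cb_1\,dt^2$ from $\chi$ along the edge. If $b_1$ is large on the compact part of the edge where $\kappa_1\geq-\Lambda$, the new form is a saddle on the whole edge.

We then arrange that $\sigma_\Delta\chi$ has an eigenvalue $>\Lambda$ at each point of $\Delta$. By Lemma \ref{lemma points} we may assume that $\sigma_\Delta\chi>\Lambda g$ near some interior point $y_\Delta$. Near $\partial\Delta$, the greatest eigenvalue of $\sigma_\Delta\chi$ defines a line field. We extend it to the punctured disc $\operatorname{int}\Delta\setminus\{y_\Delta\}$, where it is tangent to a foliation $\F$. The inequality $\sigma_\Delta\chi>\Lambda g$ holds on $T\F$ outside a compact subset of the punctured disc. Proposition \ref{prop leaves}, with $B=\sigma_\Delta b\,g|_{T\F}$ and $b\geq0$ large on that subset, makes it hold everywhere.

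The points of $\Delta$ where $\chi$ is not a saddle form a compact subset of its interior. Reparameterizing by an isotopy supported in the interiors of the triangles, we may assume that this subset lies in $D_\Delta$. Now $\kappa_1<-\Lambda$ wherever $h\leq0$, and $\kappa_2>\Lambda$ wherever $h\geq0$. By compactness, $\lambda h$ satisfies (\ref{condition sliding}) for large $\lambda$, and Lemma \ref{lemma sliding} applies.

\medskip\noindent
3- Write the null normal of a deformation as $(G,1)$, where $G:S^2\rightarrow S^2$ is the lightcone Gauss map. The screen is identified with $T_GS^2$, so that $df$ induces an isomorphism $\eta:T_xS^2\rightarrow T_{G(x)}S^2$. It preserves the orientation, by continuity along the deformation. Since $\eta^{-1}dG$ has eigenvalues $\kappa_1,\kappa_2$, the Jacobian of $G$ is non-positive where $\theta=0$. On a fixed disc this is impossible if $G$ is close enough to the identity, since $G$ then has degree $1$ over the center of the disc.
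\end{proof}

\begin{corollary}\label{cor topology}
For a closed manifold $M$ of dimension $n\geq3$ the following are equivalent:

\smallskip\noindent
1- $M$ is stably parallelizable;

\noindent
2- $M$ immerses as a MOTS in $\R^{n+1,1}$;

\noindent
3- $M$ immerses as a MOTS in every non-empty open subset of every spacetime of dimension $n+2$.
\end{corollary}
\begin{proof}
A stably parallelizable manifold has a two-sided immersion in $\R^{n+1}$ \cite{Hi}, hence in any small spacelike hypersurface. Theorem \ref{main theorem} with $h=0$ then gives 3, which contains 2. Finally 2 implies 1, because $\nu$ and $\nu_0$ trivialize the normal bundle.
\end{proof}

\begin{remark}
The corollary is false for $n=2$. A MOTS has $\kappa_1\kappa_2\leq0$, so the Gauss--Bonnet formula of \cite{IR} excludes spheres in $\R^{3,1}$.
\end{remark}

\subsection{Embedded examples}
\begin{theorem}\label{theorem embedded}
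Let $i,j\geq1$ and $n=i+j+1$. Every non-empty open subset of a spacetime of dimension $n+2$ contains an embedded MOTS diffeomorphic to $S^1\times S^i\times S^j$.
\end{theorem}
\begin{proof}
We begin with Minkowski space. Call a closed spacelike curve $\alpha=(r_1,r_2,t)$ of $\R^{2,1}$, with a null normal $\ell=(\ell_1,\ell_2,1)$, \emph{admissible} if $r_1,r_2>0$ and $\ell_1>0>\ell_2$. Such curves exist. Indeed, for the metric $dy^2-2\,du\,dw$ the curve
$$(y,u,w)=\big(\tfrac12\sin2\tau,\ -\tfrac13\cos^3\tau,\ 2\cos\tau\big)$$
has unit speed and null normal $(\sin\tau,\frac12\sin^2\tau,1)$. This normal stays in a proper closed arc of the circle of null directions, so a Lorentz transformation and a translation make the curve admissible.

An admissible curve defines the framed immersion
$$(\tau,\omega_1,\omega_2)\mapsto(r_1\omega_1,r_2\omega_2,t)\in\R^{i+1}\times\R^{j+1}\times\R$$
of $S^1\times S^i\times S^j$. Its lightcone principal curvatures are $\ell_1/r_1>0$, $\ell_2/r_2<0$ and $-\langle\alpha'',\ell\rangle/|\alpha'|^2$. Thus each ray has a positive and a negative focal value. Between the two which are nearest to $0$, $\tr A$ decreases from $+\infty$ to $-\infty$, with derivative $-|A|^2$. Sliding to its zero gives an admissible curve $\alpha^*$ with $\theta=0$, which depends smoothly on $\alpha$.

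We now make $\alpha^*$ injective. Suppose that $\alpha=\alpha^*$, and let $\tau_0\in S^1$ and $a\in\R^{2,1}$. Choose a variation $\alpha+\sigma W$ supported near $\tau_0$, with $W(\tau_0)=a$, $W'(\tau_0)=0$, and $W''(\tau_0)$ such that $\theta(\tau_0)=O(\sigma^2)$. Then $(\alpha+\sigma W)^*$ moves with velocity $a$ at $\tau_0$, and is unchanged outside the support of $W$. Let $\delta>0$ be such that all curves $C^1$-close to $\alpha$ are injective on arcs of length $2\delta$. By compactness there is a finite-dimensional family $\alpha^*_\sigma$ for which
$$(\sigma,\tau,\tau')\mapsto\alpha^*_\sigma(\tau)-\alpha^*_\sigma(\tau')\in\R^3$$
is a submersion when $\sigma$ is small and $\operatorname{dist}(\tau,\tau')>\delta$. By Sard's theorem $\alpha^*_\sigma$ is injective for almost every small $\sigma$. It generates an embedded MOTS.

In a general spacetime, the dilations of the metric in normal coordinates converge smoothly to the flat metric on compact sets. On the MOTS just constructed, $\tr A=0$ and $(\tr A)'<0$ at $v=0$. For a sufficiently dilated metric the equation $\tr A=0$ therefore has a $C^\infty$-small solution $v$, and $F^v$ is an embedded MOTS. The condition $\theta=0$ is invariant under dilations.
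\end{proof}

\section{Outgoing immersions and Penrose's theorem}
In this section $N$ is globally hyperbolic. We say that a framed immersion is \emph{simple} if distinct points of $M$ have distinct rays, regarded as unparameterized inextendible geodesics. This allows $f$ to have double points, and its image need not be achronal.

\begin{definition}
A framed immersion is \emph{outgoing} if a smooth path of simple framed immersions joins it to the boundary of a compact domain of a spacelike Cauchy hypersurface, endowed with its outward null normal.
\end{definition}

\begin{theorem}\label{theorem Penrose}
Suppose that the Cauchy hypersurfaces of $N$ are not compact, and let $F$ be outgoing. Then some ray of $F$ has no positive focal value. In particular, if $\mathrm{Ric}\geq0$ on null vectors and $\theta<0$, then $N$ is future null incomplete.
\end{theorem}

The usual proof considers the boundary of the future of the domain, and here there is no domain. We use generating functions instead. They were applied to the space of light rays by Chernov and Nemirovski \cite{CN}. The use of an auxiliary function without critical points comes from contact topology as well; see \cite{CFP} and \cite{GKS}.

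\subsection{The Legendrian isotopy}
By \cite{BeS} we may write $N=\Sigma_0\times\R$, where $\Sigma_0$ is the hypersurface containing the domain $\Omega$ of the definition, and all the slices $\Sigma_t$ are spacelike Cauchy hypersurfaces. We fix $t_1$ so large that the given path lies in the past of $\Sigma:=\Sigma_{t_1}$. We prolong this path by the boundaries $\partial\Omega\times\{t\}$, $0\leq t\leq t_1$. We get a path $F_r$, $0\leq r\leq1$, of simple framed immersions in $\{t\leq t_1\}$, such that $F_1=F$ and $F_0$ is the boundary of a domain $\Omega\subset\Sigma$.

The ray $\gamma$ of $F_r$ at $x$ meets $\Sigma$ once. There the form $\langle\gamma',\cdot\rangle|_{T\Sigma}$, taken up to a positive factor, defines a point $\lambda_r(x)$ of the spherical cotangent bundle $ST^*\Sigma$. The map $\lambda_r$ is a Legendrian immersion, since the fields $J_X$, $X\neq0$, are orthogonal to $\gamma'$ and not everywhere tangent to it. It is an embedding because $F_r$ is simple. We denote by $\mu(x,r)$ the number of focal points of this ray strictly between $f_r(x)$ and $\Sigma$, counted with multiplicity. We will show that $\mu(\cdot,1)$ vanishes somewhere.

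\subsection{Generating functions}
Let $\hat\Sigma$ be a closed connected manifold, and let $(y,P,u)$ denote the points of $J^1\hat\Sigma=T^*\hat\Sigma\times\R$. A function $\Phi(y,\xi)$ on $\hat\Sigma\times\R^d$ \emph{generates} a Legendrian submanifold $L$ if $0$ is a regular value of $\partial_\xi\Phi$ and $(y,\xi)\mapsto(y,d_y\Phi,\Phi)$ maps $\{\partial_\xi\Phi=0\}$ diffeomorphically onto $L$. It is \emph{quadratic at infinity} if, outside a compact set, it is a non-degenerate quadratic form in $\xi$, possibly depending on $y$. We denote by $i$ the index of this form. A maximal negative subspace in one fiber defines a homology class of degree $i$ relative to the very low sublevel sets of $\Phi$. We denote by $c(\Phi)$ the infimum of the numbers $a$ such that this class is represented in $\{\Phi\leq a\}$. We use the following known facts; see \cite{Vi} and \cite{CN}.

\smallskip\noindent
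a- Every Legendrian isotopy of the zero section is generated by a smooth family of functions quadratic at infinity (Chekanov's theorem \cite{Ch}).

\smallskip\noindent
b- The number $c(\Phi)$ is a critical value, and it is continuous in such families. If $\Phi$ generates the $1$-jet of a function $\rho$, then $c(\Phi)=\min\rho$.

\smallskip\noindent
c- There is a critical point of value $c(\Phi)$ whose Hessian has index at most $i$. (For a Morse function there is one of index $i$, and the general case follows by $C^2$-approximation.)

\begin{lemma}\label{lemma generating}
There are a closed connected manifold $\hat\Sigma$, a compact set $K\subsetneq\hat\Sigma$ with a neighborhood identified with an open subset of $\Sigma$, and a smooth family $\Phi_r$, quadratic at infinity and generating Legendrian submanifolds $L_r$, such that:

\smallskip\noindent
1- $L_0$ is the $1$-jet of a function, and $u>0$ on $L_r$ over $\hat\Sigma\setminus K$;

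\noindent
2- $0$ is a regular value of $u$ on $L_r$, and $(y,P,0)\mapsto(y,\R_+P)$ is a well defined diffeomorphism from $L_r\cap\{u=0\}$ onto $\lambda_r(M)$;

\noindent
3- $c(\Phi_1)<0$.
\end{lemma}
\begin{proof}
By the isotopy extension theorem \cite[Theorem 2.6.2]{Ge}, $\lambda_r(M)$ is the image of $\lambda_0(M)$ under a compactly supported contact isotopy. This isotopy is induced by a Hamiltonian $H_r(y,P)$, positively homogeneous of degree one in $P$. Let $K\subset\Sigma$ be a compact set whose interior contains $\Omega$ and the projections of the supports of the $H_r$. Since $\Sigma$ is not compact, $K$ lies in the interior of a compact connected domain with non-empty boundary. We take for $\hat\Sigma$ its double.

We cut $H_r$ off near the zero section, without changing it for $|P|\geq1$. The flow
$$\dot y=\partial_PH_r,\qquad\dot P=-\partial_yH_r,\qquad\dot u=P\cdot\partial_PH_r-H_r$$
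is defined for $0\leq r\leq1$ and preserves $du-P\cdot dy$. We have $\dot u=0$ for $|P|\geq1$, hence $|\dot u|\leq C_1$ everywhere. There is also $C_2$ such that the trajectories starting in $\{|P|\geq C_2\}$ stay in $\{|P|\geq1\}$.

Let $\rho$ be a function on $\hat\Sigma$, negative inside $\Omega$ and positive outside, with $0$ as a regular value. Multiplying it by a large constant, we get $|d\rho|\geq C_2$ wherever $|\rho|\leq C_1+1$. Let $L_r$ be the image of the $1$-jet of $\rho$ under the flow. The points where $|\rho|\leq C_1+1$ follow the homogeneous flow and keep their value of $u$, and the other ones never reach $u=0$. This gives 1 and 2.

The $1$-jets of $\sigma\rho$ join the zero section to $L_0$, so the family $\Phi_r$ exists by a. By 2, the number $0$ is never a critical value of $\Phi_r$. Since $c(\Phi_0)=\min\rho<0$, we get 3 from b.
\end{proof}

Each $(x,r)$ now determines a point $(y,\xi)$, depending smoothly on $(x,r)$, at which $\Phi_r=0$ and $\partial_\xi\Phi_r=0$. Let $\iota(x,r)$ be the index of $\partial^2_\xi\Phi_r$ at this point.

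\begin{lemma}\label{lemma low index}
There is $x\in M$ such that $\iota(x,1)\leq i$.
\end{lemma}
\begin{proof}
Let $\psi$ be a function on $\hat\Sigma$ without critical points in $K$. It is obtained by moving the critical points of a Morse function out of $K$ with a diffeomorphism. For $k>0$ the function $e^{-k\psi}\Phi_1$ is quadratic at infinity, with the same negative subspaces as $\Phi_1$. The two functions differ by a factor bounded between positive constants, so $c(\Phi_1)<0$ implies $c(e^{-k\psi}\Phi_1)<0$.

By c, this function has a critical point with a negative value and with index at most $i$. At this point
$$\partial_\xi\Phi_1=0,\qquad\Phi_1<0,\qquad d_y\Phi_1=k\,\Phi_1\,d\psi,$$
and $\partial_\xi^2\Phi_1$ has index at most $i$. The corresponding point of $L_1$ has $u<0$, so it lies over $K$, and
$$|u|\leq\frac{\max_{L_1}|P|}{k\min_K|d\psi|}.$$
When $k\rightarrow\infty$, a subsequence of these points converges to a point of $L_1\cap\{u=0\}$. We conclude by the lower semicontinuity of the index.
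\end{proof}

\begin{lemma}\label{lemma index}
We have $\iota=i+\mu$ on $M\times[0,1]$.
\end{lemma}
\begin{proof}
For $r=0$ we have $\mu=0$. Moreover $\Phi_0(y,\cdot)$ has a single critical point, which is non-degenerate and hence of index $i$. It is thus enough to prove that $\iota-\mu$ is constant near any point $(x_0,r_0)$.

Near the corresponding point $(y_0,\xi_0)$ we have $d_y\Phi_{r_0}\neq0$. By the method of characteristics we extend $\Phi_r(\cdot,\xi)$ to a neighborhood of $y_0$ in $N$, smoothly in $(\xi,r)$, as a function $\Phi$ whose gradient $\nabla\Phi$ is null and future-directed. The integral curves of $\nabla\Phi$ are null geodesics. For $\xi=\xi(x,r)$, the one through $y(x,r)$ is the ray of $F_r$ at $x$. Differentiating $\langle\nabla\Phi,\nabla\Phi\rangle=0$ twice in a direction $\zeta\in\R^d$, we get
\begin{equation}\label{eikonal}
\langle\nabla\Phi,\nabla\Phi_\zeta\rangle=0,\qquad\langle\nabla\Phi,\nabla\Phi_{\zeta\zeta}\rangle=-\langle\nabla\Phi_\zeta,\nabla\Phi_\zeta\rangle\leq0.
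\end{equation}
Hence $\Phi$ and $\partial_\xi\Phi$ vanish along the ray, and $\Theta=\partial_\xi^2\Phi$ is non-increasing along it.

For fixed $r$, consider the set $\mathcal C=\{\Phi=0,\ \partial_\xi\Phi=0\}\subset N\times\R^d$. By Lemma \ref{lemma generating} these $d+1$ equations are independent near $(y_0,\xi_0)$. So $\mathcal C$ is there a manifold of dimension $n+1$, parameterized by $(x,v)\mapsto(\gamma_x(v),\xi(x,r))$. The differential of the projection $\mathcal C\rightarrow N$ has kernel $\ker\Theta$. In this parameterization, the dimension of this kernel is the focal multiplicity.

We claim that $\Theta'$ is negative definite on $\ker\Theta$. If $\zeta\in\ker\Theta$ and $\Theta'(\zeta,\zeta)=0$, then (\ref{eikonal}) gives $\nabla\Phi_\zeta=a\nabla\Phi$ for some number $a$. The differential of $\Phi_\zeta-a\Phi$ on $N\times\R^d$ then vanishes, and the independence of the equations forces $\zeta=0$. Consequently, just after each focal point the index of $\Theta$ increases by the multiplicity of that point, and it is constant between focal points.

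If $f_{r_0}(x_0)\in\Sigma$, then $y_0$ is not focal, and both $\iota$ and $\mu$ are constant near $(x_0,r_0)$. Otherwise, choose $t_2<t_1$ close to $t_1$, such that the ray of $(x_0,r_0)$ meets $\Sigma_{t_2}$ after $f_{r_0}(x_0)$, at a point which is not focal. For $(x,r)$ close to $(x_0,r_0)$, the difference $\iota-\mu$ equals the index of $\Theta$ at $\Sigma_{t_2}$ minus the number of focal points between $f_r(x)$ and $\Sigma_{t_2}$. Both terms are locally constant.
\end{proof}

\noindent\textit{Proof of Theorem \ref{theorem Penrose}.}
By Lemmas \ref{lemma low index} and \ref{lemma index}, for every large $t_1$ there is a point $x$ whose ray has no focal point strictly between $f(x)$ and $\Sigma_{t_1}$. The set of these points is closed, by the stability of the number of focal values, and it decreases as $t_1$ grows. Since $M$ is compact, some $x$ belongs to all these sets, and its ray has no positive focal value. If $\mathrm{Ric}\geq0$ on null vectors, (\ref{Riccati}) gives $(\tr A)'\leq-(\tr A)^2/n$. If moreover $\theta(x)<0$, this ray cannot be defined up to $v=n/|\theta(x)|$. \qed

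\begin{remark}
In Minkowski space, a ray has no positive focal value exactly when $\chi\geq0$ at its origin. Thus every outgoing immersion has a point where $\chi\geq0$. In particular, any deformation of the round sphere to one of the outer trapped spheres of Theorem \ref{main theorem} passes through an immersion in which two points emit the same ray. Since $C^1$-small deformations of the round sphere are acausal, hence simple, the $C^0$-approximation of $f$ in Theorem \ref{main theorem} cannot be improved to a $C^1$-approximation.
\end{remark}

\end{document}
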